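# A short proof that one colour wins in competing urns on a cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlberg and Fransson proved that the competing urn scheme on a cycle almost surely has a single surviving colour, whatever the number of colours. We give a short, self-contained proof. While no monochromatic stretch of urns dies out, the Euclidean norm of the configuration grows strictly more slowly than one signed Fourier coefficient does on average. The norm controls the coefficient, and a second-moment argument then shows that some stretch must die.

## 1. Introduction

Place an urn at each vertex of the cycle $\mathbb Z/N\mathbb Z$. Each urn holds finitely many balls, all of the same colour, and there are $K$ possible colours. Every ball has an independent rate-one Poisson clock. When its clock rings, the ball stays where it is and sends a copy of itself to each of the two neighbouring urns. If a copy arrives in an urn holding another colour, it annihilates with one ball there. This is the *$K$-type competing urn scheme*.

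**Theorem.** *For all $N\ge K\ge2$ and every nonzero initial configuration, almost surely exactly one colour is present from some time on.*

### Previous work

Ahlberg, Griffiths, Janson and Morris [2] introduced the model and proved the statement for two colours on every finite connected graph. They showed that it can fail for three or more colours on general graphs, and conjectured that it holds on cycles.

Ahlberg and Fransson [1, Theorem 1] proved the conjecture. To my knowledge, theirs is the only earlier proof. It splits according to the parity of the number of monochromatic stretches, called tribes.

- For an even number of tribes, it applies the two-colour limit theorem of [2]. That theorem rests on Athreya's theory of multi-type branching processes [3] and on a coupling with merged and marked balls.
- For an odd number, it proves a new limit theorem for a signed process. This involves diagonalising the reinforcement matrix and controlling every eigencomponent almost surely. A further coupling, with signed particles of three colours, shows that the limit is nonzero.

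### What is new

The theorem is that of [1], and the contribution here is a simpler proof. The new ingredient is Lemma 1. It bounds the growth rate of the sum of squares of the urn sizes using only the fact that each tribe lies on a short path.

With this bound there is no need to find the limiting shape of the configuration. The proof uses no diagonalisation, coupling, branching process theory or continuous-time martingale calculus. It treats both parities at once and does not assume the two-colour case. Beyond the Markov property, it quotes only optional stopping at bounded times and the convergence theorems for nonnegative supermartingales and $L^2$-bounded martingales. The finer limit theorems of [1] and [2] are neither used nor reproved.

Several ideas are borrowed. The reduction to the death of one tribe, the alternating signs and the final zero–one step come from [1, 2]. The antiperiodic signs and the Fourier coefficient used in the odd case come from [1]. Reaching the square-root scale and then escaping with probability bounded below is Pemantle's scheme for unstable equilibria [5]. Popov, Shcherbakov and Volkov [6] prove extinction in a different urn model by comparing the growth rates of two linear functionals.

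## 2. Tribes and signs

We work with the jump chain: at each step a uniformly chosen ball sends out its copies. The chosen ball survives the step, so the number $S_n$ of balls after $n$ steps satisfies

$$
|S_{n+1}-S_n|\le 2,\qquad 1\le S_n\le S_0+2n. \tag{1}
$$

In particular, the continuous-time process neither stops nor explodes. A configuration with one colour stays that way, so it suffices to show that the jump chain reaches one.

Suppose at least two colours are present. List the occupied urns in cyclic order, skipping the empty ones. This cyclic list splits into $k\ge2$ maximal runs of one colour, which we call *tribes*.

A new ball either joins its parent's tribe or annihilates with a ball of another tribe. Hence tribes are never created or split, and two tribes can merge only when a tribe between them dies. Let $\tau$ be the first time at which some tribe has lost all its balls. Before time $\tau$ we have the same $k$ tribes in the same cyclic order, and at time $\tau$ there are fewer. By induction on $k$ and the strong Markov property, it suffices to prove that

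$$
\mathbb P(\tau<\infty)=1\quad\text{for every configuration with $k\ge 2$ tribes.} \tag{2}
$$

If $k=N$, then every urn is a tribe, so every step before $\tau$ reduces the number of balls, and (2) holds. From now on fix $2\le k<N$. Thus $N\ge3$, and $N\ge4$ if $k$ is odd.

Unroll the cycle to an $N$-periodic configuration on $\mathbb Z$. Give the successive copies of the tribes the signs $+,-,+,-,\dots$, which they keep as the process runs. Let $z_j$ be the number of balls at $j\in\mathbb Z$, multiplied by the sign of their tribe. A shift by $N$ moves past $k$ tribes, so

$$
z_{j+N}=(-1)^k z_j. \tag{3}
$$

Before time $\tau$, two adjacent occupied urns have the same colour exactly when they have the same sign. So a step from any time $n<\tau$ has the following form.

> Choose $j\in\{1,\dots,N\}$ with probability $|z_j|/S_n$. Add $\operatorname{sgn}z_j$ to $z_{j-1}$ and to $z_{j+1}$, and update their translates according to (3).

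This rule also defines $z$ at time $\tau$. We never look beyond that time.

## 3. Two growth rates

Put

$$
\omega=\begin{cases}1&\text{if $k$ is even},\\ e^{i\pi/N}&\text{if $k$ is odd},\end{cases}
\qquad \lambda=\omega+\omega^{-1}.
$$

Then $\lambda$ equals $2$ or $2\cos(\pi/N)$, so $\sqrt2\le\lambda\le2$. We have $N-k+2\ge3$, and $N-k+2<N$ when $k$ is odd. We can therefore fix $\mu$ with

$$
1\le 2\cos\frac{\pi}{N-k+2}<\mu<\lambda. \tag{4}
$$

We follow three quantities:

$$
S=\sum_j|z_j|,\qquad Q=\sum_j z_j^2,\qquad X=\sum_j\omega^jz_j.
$$

Sums over $j$ run over any $N$ consecutive integers. The choice does not matter, because all the summands are $N$-periodic by (3) and $\omega^N=(-1)^k$. The signs are unique up to a global flip, so $S$, $Q$ and $|X|$ are functions of the configuration. By Cauchy–Schwarz,

$$
|X|^2\le NQ. \tag{5}
$$

**Lemma 1.** *Every configuration with $k$ tribes satisfies $\ 2\sum_j z_jz_{j+1}\le\mu Q$.*

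*Proof.* We use the classical inequality (see [4])

$$
2\sum_{r=1}^{L-1}a_ra_{r+1}\le 2\cos\Big(\frac{\pi}{L+1}\Big)\sum_{r=1}^La_r^2
\qquad(a_1,\dots,a_L\in\mathbb R). \tag{6}
$$

To prove it, put $s_r=\sin\frac{\pi r}{L+1}$ and sum the inequalities

$$
2a_ra_{r+1}\le \frac{s_{r+1}}{s_r}a_r^2+\frac{s_r}{s_{r+1}}a_{r+1}^2\qquad(1\le r<L).
$$

Since $s_0=s_{L+1}=0$, the total coefficient of each $a_r^2$ is $(s_{r-1}+s_{r+1})/s_r=2\cos\frac{\pi}{L+1}$.

Now $z_jz_{j+1}\le0$ unless the urns $j$ and $j+1$ belong to the same tribe. The arcs spanned by the tribes are disjoint, so each contains $L\le N-k+1$ urns. Apply (6) on each arc, add the results, and use (4). $\square$

A subscript $n$ on $S$, $Q$, $X$ denotes the value at time $n$, and $\mathbb E_n$ denotes conditional expectation given the first $n$ steps. In one-step formulas we write $Y$ for $Y_n$ and $\Delta Y$ for $Y_{n+1}-Y_n$. At a fixed time every variable takes finitely many values, so integrability is automatic.

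**Lemma 2.** *On $\{n<\tau\}$ we have $|\Delta X|=\lambda$ and*

$$
\mathbb E_n\,\Delta X=\frac{\lambda X}{S},\qquad
\mathbb E_n\,\Delta\big(|X|^2\big)=\frac{2\lambda|X|^2}{S}+\lambda^2,\qquad
\mathbb E_n\,\Delta Q\le\frac{2\mu Q}{S}+2.
$$

*Proof.* Suppose urn $j$ is chosen. The urns $j-1,j,j+1$ are distinct because $N\ge 3$, so

$$
\Delta X=\lambda\,\omega^j\operatorname{sgn}z_j,\qquad
\Delta Q=2(z_{j-1}+z_{j+1})\operatorname{sgn}z_j+2.
$$

Thus $|\Delta X|=\lambda$. Averaging with the weights $|z_j|/S$ gives

$$
\mathbb E_n\Delta X=\frac{\lambda X}{S},\qquad
\mathbb E_n\Delta Q=\frac4S\sum_jz_jz_{j+1}+2\le\frac{2\mu Q}{S}+2,
$$

where the inequality is Lemma 1. The remaining formula follows from $\Delta(|X|^2)=2\operatorname{Re}(\overline X\,\Delta X)+\lambda^2$. $\square$

## 4. A tribe dies

Lemma 2 says that $X$ grows at rate $\lambda$, while $\sqrt Q$ grows at rate at most $\mu<\lambda$, up to a lower-order term. The next lemma plays this against (5).

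**Lemma 3.** *For every initial configuration with $k$ tribes,*

$$
\mathbb P(\tau<\infty)\ge\frac{|X_0|^2}{|X_0|^2+3S_0}.
$$

*Proof.* To absorb the constant terms in Lemma 2, put

$$
H=|X|^2+3S,\qquad G=Q+\frac{S}{\mu-1}.
$$

We have $\Delta S\le2$, and $\lambda^2+6\le6\lambda$ for $\lambda\in[\sqrt2,2]$. So on $\{n<\tau\}$,

$$
\mathbb E_n\Delta H\le\frac{2\lambda|X|^2}{S}+\lambda^2+6\le\frac{2\lambda H}{S},
\qquad
\mathbb E_n\Delta G\le\frac{2\mu Q}{S}+2+\frac{2}{\mu-1}=\frac{2\mu G}{S}.
$$

Let $\Pi_n(a)=\prod_{m=0}^{n-1}(1+a/S_m)$, and note that $\Pi_{n+1}(a)$ is known at time $n$. Consider the three processes

$$
M_n=\frac{X_n}{\Pi_n(\lambda)},\qquad \frac{H_n}{\Pi_n(2\lambda)},\qquad \frac{G_n}{\Pi_n(2\mu)},
$$

each stopped at $\tau$. The first is a complex martingale by Lemma 2. The other two are nonnegative supermartingales by the bounds just proved.

Since $\Pi_n(\lambda)^2\ge\Pi_n(2\lambda)$, the second process dominates $|M_n|^2$, and so $\mathbb E|M_n|^2\le H_0$. Hence $M_n$ converges almost surely and in $L^2$ to a limit $W$ with

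$$
\mathbb EW=X_0,\qquad \mathbb E|W|^2\le H_0.
$$

On $\{\tau=\infty\}$, inequality (5) gives

$$
|M_n|^2\le \frac{N G_n}{\Pi_n(2\lambda)}
= N\cdot\frac{G_n}{\Pi_n(2\mu)}\cdot\prod_{m=0}^{n-1}\Big(1-\frac{2(\lambda-\mu)}{S_m+2\lambda}\Big).
$$

The middle factor converges almost surely to a finite limit, by supermartingale convergence. The product tends to $0$, because $\lambda>\mu$ and $\sum_m 1/(S_m+2\lambda)=\infty$ by (1). Therefore $W=0$ almost surely on $\{\tau=\infty\}$. By Cauchy–Schwarz,

$$
|X_0|^2=\big|\mathbb E\big[W\mathbf 1_{\{\tau<\infty\}}\big]\big|^2\le H_0\,\mathbb P(\tau<\infty).\qquad\square
$$

Lemma 3 gives little when $X_0$ is close to $0$. However, the noise alone moves $X$ far enough from $0$.

**Lemma 4.** *Let $\sigma$ be the first time $n\ge0$ at which $n=\tau$ or $|X_n|^2\ge S_n/2$. Then $\sigma<\infty$ almost surely.*

*Proof.* Put $D=|X|^2-S/2$. We may assume $D_0<0$, since otherwise $\sigma=0$. On $\{m<\sigma\}$ we have $D_m<0$, and Lemma 2 and (1) give

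$$
\mathbb E_m[D_{m+1}-D_m]\ge\lambda^2-1\ge1,
\qquad
D_{m+1}\le D_m+4|X_m|+5\le4\sqrt{S_m}+5.
$$

The first bound makes $D_{\sigma\wedge n}-(\sigma\wedge n)$ a submartingale. The second gives $D_{\sigma\wedge n}\le4\sqrt{S_0+2n}+5$. Hence

$$
n\,\mathbb P(\sigma>n)\le\mathbb E[\sigma\wedge n]\le\mathbb E D_{\sigma\wedge n}-D_0\le4\sqrt{S_0+2n}+5-D_0.
$$

Divide by $n$ and let $n\to\infty$. $\square$

**Proof of the Theorem.** Start from any configuration with $k$ tribes and wait until time $\sigma$, which is finite by Lemma 4. At that time either a tribe has died, or there are still $k$ tribes and $|X_\sigma|^2\ge S_\sigma/2$. In the second case, the strong Markov property and Lemma 3 show that a tribe dies later with conditional probability at least

$$
\frac{1/2}{1/2+3}=\frac17.
$$

Thus $\mathbb P(\tau=\infty)\le 6/7$ for every configuration with $k$ tribes. Applying this bound to the configuration at time $n$, on the event $\{\tau>n\}$, gives

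$$
\mathbb P(\tau=\infty)\le\tfrac67\,\mathbb P(\tau>n).
$$

Letting $n\to\infty$ yields $\mathbb P(\tau=\infty)\le\frac67\,\mathbb P(\tau=\infty)$, so $\mathbb P(\tau=\infty)=0$. This proves (2), and with it the Theorem. $\blacksquare$
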